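\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arcsinh}{arcsinh}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}

\title[Rains's character formula by interpolation]
{Rains's character formula for $\overline{M_{0,n}}(\RR)$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rains found a product formula for the graded character of $S_n$ on the
rational cohomology of $\overline{M_{0,n}}(\RR)$.  We give a short proof,
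which starts from the presentation and the Betti numbers of the cohomology
ring and is otherwise elementary.  The character of $H^k$ is polynomial in
the number of fixed points, and vanishes for $3\le n\le 2k+1$.  Together
with the multiplicative structure and the Betti numbers, these two facts
determine it.
\end{abstract}

\maketitle

\section{Introduction}

Write $M_n=\overline{M_{0,n}}(\RR)$ for the manifold of real stable curves
of genus 0 with $n$ marked points, where $M_1$ and $M_2$ are understood to
be points.  Relabelling gives an action of $S_n$ on $H^*(M_n,\QQ)$, whose
graded character was found by Rains \cite{R}.  To state his formula, put
\[
P_r(a,h)=a\prod_{0\le i\le r-2}\bigl(a+(r-2-2i)h\bigr)\qquad(r\ge 1),
\]
and $P_0=1$, $P_{-1}=a/(a^2-h^2)$, so that
\begin{equation}\label{eq:rec}
P_{r+2}(a,h)=(a^2-r^2h^2)P_r(a,h)\qquad(r\ge -1).
\end{equation}
The purpose of this note is to give a simpler proof of the following.

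\begin{thm}[Rains]\label{thm:main}
Let $n\ge 1$, and suppose that $\pi\in S_n$ has $n_1+1$ fixed points and
$n_l$ cycles of length $l$ for each $l\ge 2$.  Set
\[
\gamma_l=\sum_{\text{odd }d\mid l}\mu(d)\,t^{(l-l/d)/2},
\qquad
o_l=\sum_{m:\ l/m\in\{2,4,8,\dots\}} m\,n_m ,
\]
where $\mu$ is the M\"obius function.  Then
\begin{equation}\label{eq:main}
\sum_k(-t)^k\Tr(\pi|H^k(M_n,\QQ))
=\prod_{l\ge 1}P_{n_l}\bigl(\gamma_l+o_lt^{l/2},\,l\,t^{l/2}\bigr).
\end{equation}
\end{thm}

\begin{rems}
1. Permutations without fixed points are included, as the case $n_1=-1$.
Our values of $P_0$ and $P_{-1}$ are those given by the convention of
\cite{R} for products of negative length.

2. For $r\ge 0$, \eqref{eq:rec} shows that $P_r$ is a homogeneous
polynomial of degree $r$ which is even in $h$.  Also $o_l=0$ for odd $l$.
So if $n_l\ge 0$, the $l$th factor in \eqref{eq:main} is a polynomial in
$t$, of degree at most $ln_l/2$.
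\end{rems}

The proof in \cite{R} builds on the determination of the cohomology ring by
Etingof, Henriques, Kamnitzer and Rains \cite{EHKR}, and has three stages.
First, the cycle index of the restriction to $S_{n-1}$ is found from a
description of the cohomology by the homology of the poset of partitions
with odd blocks, whose character was computed by Calderbank, Hanlon and
Robinson \cite{CHR}.  Next, its coefficients are extracted by a system of
partial differential equations.  Last, the irreducible representations of
the category of nonempty finite sets, classified by means of \cite{Put}, are
used to show that the character is polynomial in the $n_l$, so that one may
put $n_1=-1$.  The poset method was later carried over to other Coxeter
groups in \cite{HR}, and the cohomology was recomputed by operadic methods
in \cite{KW}.

Our observation is that evaluation at $n_1=-1$, which in \cite{R} extends a
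character already computed, is strong enough to compute it.  Once the lower
degrees are known, the character of $H^k$ depends on one unknown for each
partition of $2k+1$.  The Betti number supplies the unknown belonging to
$1^{2k+1}$.  Any other partition becomes, on deleting its parts equal to 1,
the cycle type of a permutation of at most $2k+1$ points with no fixed
point.  For so few points $H^k$ is zero, and the resulting equations form a
triangular system for the remaining unknowns.  It is therefore enough to see
that the product in \eqref{eq:main} satisfies the same constraints.  In this
way the poset and the theorem of \cite{CHR} drop out.  We also replace the
partial differential equations by repeated use of one Taylor series, and the
representation theory of finite sets by a block triangular matrix.  (For
configuration spaces, the interplay between the actions of two consecutive
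symmetric groups has been exploited in \cite{Mat,dAG}.)

Section 2 states the only facts about $M_n$ that we quote, namely the
presentation and the Betti numbers from \cite{EHKR}, both of which are also
used in \cite{R}, and draws two consequences from them.  In Section 3 we
show that the generating functions of the two sides of \eqref{eq:main} have
the same shape.  Section 4 contains the interpolation argument.

\medskip
\noindent{\bf Notation}

For a sequence $\bn=(n_1,n_2,\dots)$ as in the theorem, $\chi(\bn)$ denotes
the left side of \eqref{eq:main} and $\phi(\bn)$ the right side.  We write
$\bn\ge 0$ if every entry is nonnegative, and then set
\[
|\bn|=\sum_l ln_l,\qquad z_\bn=\prod_l l^{n_l}n_l!,\qquad
p^\bn=\prod_l p_l^{n_l},
\]
where the $p_l$ are indeterminates.  The coefficient of $t^k$ in $F$ is
$[t^k]F$.  Tensor products of graded spaces obey the Koszul sign rule.

\section{The cohomology ring}

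For a nonempty finite set $S$, let $\Lambda(S)=\bigoplus_k\Lambda^k(S)$ be
the rational cohomology of $M_{|S|}$, with the marked points labelled by
$S$.  Pullback along forgetful maps makes $\Lambda$ a functor with respect
to injections.  Choose a base point $s\in S$, and write $S=A\sqcup\{s\}$.
For distinct $a,b,c\in A$, let $\nu_{abc}\in\Lambda^1(S)$ be the image of
the standard generator of $H^1(M_4,\QQ)$ under
$(1,2,3,4)\mapsto(a,b,c,s)$.

\begin{thm}[{\cite[Prop.~2.3, Thms.~2.4 and 2.9]{EHKR}}]\label{thm:EHKR}
The algebra $\Lambda(S)$ is the quotient of the exterior algebra on the
symbols $\nu_{abc}$, antisymmetric in their indices, by the relations
\begin{gather*}
\nu_{abc}\nu_{abd}=0,\\
\nu_{abc}\nu_{cde}+\nu_{bcd}\nu_{dea}+\nu_{cde}\nu_{eab}
+\nu_{dea}\nu_{abc}+\nu_{eab}\nu_{bcd}=0,
\end{gather*}
in which different letters denote different elements of $A$.  If $|S|=n$,
then
\begin{equation}\label{eq:betti}
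\sum_k(-t)^k\dim\Lambda^k(S)
=\prod_{0\le i<(n-3)/2}\bigl(1-(n-3-2i)^2t\bigr).
\end{equation}
\end{thm}

By \eqref{eq:rec}, this product is $P_{n-1}(1,t^{1/2})$, so \eqref{eq:main}
holds for the identity.  Counting its factors, we also see that
\begin{equation}\label{eq:vanish}
\Lambda^k(S)=0\qquad\text{if $k\ge 1$ and $|S|\le 2k+1$.}
\end{equation}

Attach to a monomial the finest partition of $A$ in which, for each factor
$\nu_{abc}$, the indices $a,b,c$ share a block.  Call the monomial
\emph{connected on $A$} if there is exactly one block, and let
$W(A)\subset\Lambda(A\sqcup\{s\})$ be the span of such monomials.  Thus
$W(A)=\QQ$, in degree 0, if $|A|=1$.  The next lemma is also from
\cite{EHKR}; we deduce it from the statement above.

\begin{lem}\label{lem:decomp}
Multiplication gives an isomorphism, compatible with permutations of $A$,
\[
\bigoplus_{\rho}\bigotimes_{B\in\rho}W(B)\cong\Lambda(A\sqcup\{s\}),
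\]
where $\rho$ runs over the partitions of $A$.  The degree $k$ part of $W(B)$
is zero unless $|B|=2k+1$.
\end{lem}

\begin{proof}
The exterior algebra equals $\bigoplus_\rho\bigotimes_{B\in\rho}E(B)$, where
$E(B)$ is the span in it of the monomials connected on $B$.  The terms of
any one relation are all connected on the same set of four or five indices.
Hence a relation times a monomial lies in a single summand, and there the
relation occurs inside a single tensor factor.  The quotient may therefore
be taken summand by summand and factor by factor, which replaces each $E(B)$
by $W(B)$.

Each factor of a monomial lowers the number of blocks by at most 2, so a
monomial of degree $k$ can be connected on $B$ only if $|B|\le 2k+1$.  If
$1\le |B|\le 2k$, it is zero by \eqref{eq:vanish}.
\end{proof}

\begin{lem}\label{lem:poly}
Let $\pi$ be a permutation of a nonempty set $S$, and extend it by the
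identity to $S\sqcup T$.  For each $k$, the trace of $\pi$ on
$\Lambda^k(S\sqcup T)$ is a polynomial function of $|T|$ in the whole range
$|T|\ge 0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:decomp} to $S\sqcup T$ with any base point $s\in S$,
which need not be fixed by $\pi$.  For $U\subset T$, let $V_U$ be the degree
$k$ part of the sum of those summands in which the elements of $T$ lying in
nonsingleton blocks are exactly those of $U$.  Then
$\Lambda^k(S\sqcup T)=\bigoplus_UV_U$, and by the same lemma pullback
identifies $\Lambda^k(S\sqcup U)$ with $\bigoplus_{U'\subset U}V_{U'}$.

Pullback commutes with $\pi$.  So $\pi$ is block triangular, and its
diagonal block on $V_U$ can be computed inside $\Lambda^k(S\sqcup U)$.  The
trace of this block is thus a number $\beta_{|U|}$ which depends on $U$ and
$T$ only through $|U|$.  A monomial of degree $k$ has at most $3k$ indices,
so $V_U=0$ for $|U|>3k$.  The total trace is therefore
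$\sum_{0\le j\le 3k}\beta_j\binom{|T|}{j}$.
\end{proof}

\begin{rem}
Polynomiality is due to Rains \cite[\S5]{R}; see \cite{WG} for a general
theorem.  Splitting according to the indices involved is a familiar device
in the theory of $\mathrm{FI}\sharp$-modules \cite{CEF}.
\end{rem}

\section{Generating functions}

In this section we consider only sequences $\bn\ge 0$.  The cycle index of a
$\QQ[t]$-valued function $f$ of such sequences is
\[
Z_f=\sum_{\bn\ge 0}f(\bn)\frac{p^\bn}{z_\bn}\in\QQ[[t,p_1,p_2,\dots]].
\]
Let $\psi_l$ be the substitution $t\mapsto t^l$, $p_i\mapsto p_{il}$.  Give
$p_i$ weight $i$ and $t$ weight $-2$, so that $\psi_l$ multiplies weights by
$l$.

\begin{defn}
The function $f$ is \emph{exponential} if
\[
Z_f=\exp\Bigl(\sum_{l\ge 1}\frac{\psi_lw}{l}\Bigr)
\]
for a series $w\equiv p_1\pmod t$ all of whose terms have weight 1.  The
last condition means that $[t^k]w$ is a linear combination of the $p^\bfm$
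with $|\bfm|=2k+1$.
\end{defn}

For $\chi$, this property is a case of the standard rule for the cycle index
of a composition (see, e.g., \cite{Hen}).  We include the argument.

\begin{prop}\label{prop:chi}
The function $\chi$ is exponential.
\end{prop}

\begin{proof}
For a permutation $\sigma$, let $p_\sigma$ be the product of $p_i$ over its
cycle lengths $i$.  Then
\[
Z_\chi=\sum_{N,k\ge 0}\frac{(-t)^k}{N!}\sum_{\sigma\in S_N}
\Tr\bigl(\sigma|\Lambda^k(\{1,\dots,N,s\})\bigr)\,p_\sigma .
\]
Let $w$ be the corresponding sum for the spaces $W(\{1,\dots,N\})$,
$N\ge 1$.  It is congruent to $p_1$ modulo $t$, and has weight 1 by Lemma
\ref{lem:decomp}.

By that lemma, $Z_\chi$ is a sum over pairs $(\sigma,\rho)$ with
$\sigma\rho=\rho$, and the contribution of a pair is multiplicative over the
orbits of $\sigma$ on the blocks.  By the exponential formula for labelled
structures, $\log Z_\chi$ is the part of the sum in which there is one
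orbit.  Suppose this orbit consists of $l$ blocks of size $b=2k+1$.  Choose
a block and an ordering of it, in one of $l\cdot b!$ ways, and let
$\tau\in S_b$ be the permutation which $\sigma^l$ induces on it.  Listing
this block and its images under $\sigma,\dots,\sigma^{l-1}$ shows that a
pair with these choices amounts to an arbitrary $\tau\in S_b$ and one of the
$(lb)!$ orderings of all the points.  Moreover $p_\sigma=\psi_lp_\tau$, and
the trace of $\sigma$ on the $l$-fold tensor product, which lies in degree
$kl$, is $(-1)^{k(l-1)}\Tr(\tau|W)$.  These pairs therefore contribute
\[
\frac{(-t^l)^k}{l\cdot b!}\sum_{\tau\in S_b}\Tr(\tau|W)\,\psi_lp_\tau ,
\]
and the sum over $k$ is $\psi_lw/l$.
\end{proof}

\begin{prop}\label{prop:phi}
The function $\phi$ is exponential.
\end{prop}

\begin{proof}
We use the classical expansion
\begin{equation}\label{eq:taylor}
\exp\Bigl(\frac ah\arcsinh(hu)\Bigr)=\sum_{r\ge 0}P_r(a,h)\frac{u^r}{r!}.
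\end{equation}
It holds because the left side $g=1+au+\cdots$ satisfies
$(1+h^2u^2)g''+h^2ug'=a^2g$, which on coefficients is \eqref{eq:rec}.

Define a series $x$ by the equation
\begin{equation}\label{eq:x}
x=t^{-1/2}\arcsinh\Bigl(t^{1/2}p_1
\exp\Bigl(\sum_{m=2,4,8,\dots}t^{m/2}\frac{\psi_mx}{m}\Bigr)\Bigr).
\end{equation}
As $\arcsinh$ is odd, the right side involves only nonnegative integer
powers of $t$.  Modulo $t^{k+1}$ it depends only on $x$ modulo $t^k$, and it
has weight 1 if $x$ does.  So iteration from $p_1$ converges to a solution
$x\equiv p_1\pmod t$ of weight 1.  Put $x_l=\psi_lx$.  Applying $\psi_l$ to
\eqref{eq:x} and using \eqref{eq:taylor} with $h=lt^{l/2}$, we obtain, for
any $a\in\QQ[t]$,
\begin{equation}\label{eq:step}
\exp\Bigl(a\frac{x_l}{l}\Bigr)
=\sum_{n_l\ge 0}P_{n_l}(a,lt^{l/2})\frac{p_l^{n_l}}{l^{n_l}n_l!}
\exp\Bigl(\sum_{m=2l,4l,8l,\dots}ln_l\,t^{m/2}\frac{x_m}{m}\Bigr).
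\end{equation}

Now expand $\exp(\sum_l\gamma_lx_l/l)$ by applying \eqref{eq:step} for
$l=1,2,3,\dots$ in turn.  Step $l$ removes $x_l$ from the exponent, and adds
$ln_lt^{m/2}$ to the coefficient of $x_m/m$ for $m=2l,4l,\dots$.  Hence,
when step $l$ is reached, the coefficient of $x_l/l$ is
$\gamma_l+o_lt^{l/2}$, and that step produces the $l$th factor of
$\phi(\bn)p^\bn/z_\bn$.  The exponential left after $L$ steps becomes 1 when
$p_{L+1},p_{L+2},\dots$ are set to zero.  Since $L$ is arbitrary,
\begin{equation}\label{eq:Zphi}
Z_\phi=\exp\Bigl(\sum_{l\ge 1}\gamma_l\frac{x_l}{l}\Bigr).
\end{equation}
Inserting the definition of $\gamma_l$ and writing $l=de$, we find that the
exponent is $\sum_{e\ge 1}\psi_ew'/e$, where
\[
w'=\sum_{d\text{ odd}}\mu(d)\,t^{(d-1)/2}\frac{x_d}{d}.
\]
This series has weight 1 and is congruent to $p_1$ modulo $t$.
\end{proof}

\begin{rem}
Up to rescaling, $x$ is the series $X$ of \cite[\S4]{R}, where
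\eqref{eq:Zphi} is obtained from partial differential equations.  A related
expansion appeared earlier in \cite[Thm.~5.7]{CHR}.
\end{rem}

\section{Interpolation}

We now vary the number of fixed points, and allow $n_1=-1$ again.

\begin{lem}\label{lem:zero}
Fix $n_2,n_3,\dots$, not all zero, and let $N=\sum_{l\ge 2}ln_l$.  Let $f$
be either $\chi$ or $\phi$.  Then for each $k$, the coefficient
$[t^k]f(r,n_2,n_3,\dots)$ is a polynomial function of the integer $r\ge -1$.
If $N\le 2k+1$, it vanishes at $r=-1$.
\end{lem}

\begin{proof}
For $\chi$, apply Lemma \ref{lem:poly} with $|S|=N$ and $|T|=r+1$, and then
use \eqref{eq:vanish}; note that $2\le N\le 2k+1$ forces $k\ge 1$.

For $\phi$, separate the first factor, writing
\[
\phi(r,n_2,n_3,\dots)=P_r(1,t^{1/2})\,Q(r,t).
\]
By the second remark after Theorem \ref{thm:main}, $Q$ is a polynomial in
$r$ and $t$, of degree at most $N/2$ in $t$.  By \eqref{eq:betti} and Lemma
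\ref{lem:poly} with $|S|=1$, there is a series $G\in\QQ[r][[t]]$ with
$G(r,t)=P_r(1,t^{1/2})$ for $r\ge 0$.  The relation
$G(r+2,t)=(1-r^2t)G(r,t)$ holds for all $r\ge 0$, hence identically, and so
$G(-1,t)=1/(1-t)=P_{-1}(1,t^{1/2})$.  This proves polynomiality for
$r\ge -1$.

Now take $r=-1$, and let $l\ge 2$ be least with $n_l>0$.  Then $Q(-1,t)$ is
divisible by $\gamma_l+o_lt^{l/2}$.  If $l$ is a power of 2, then
$\gamma_l=1$ and $o_l=-1$.  If not, then $o_l=0$ and
$\gamma_l(1)=\sum_{\text{odd }d\mid l}\mu(d)=0$.  In both cases $Q(-1,1)=0$.
So $Q(-1,t)/(1-t)$ is a polynomial of degree at most $N/2-1$, which is less
than $k$ when $N\le 2k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ and $w'$ be the series attached to $\chi$ and $\phi$ by Propositions
\ref{prop:chi} and \ref{prop:phi}.  Suppose that $w\ne w'$, and that they
first differ in the coefficient of $t^k$.  Then $k\ge 1$, and we may write
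\[
[t^k](w-w')=\sum_{|\bfm|=2k+1}c_\bfm\frac{p^\bfm}{z_\bfm}.
\]
For $l\ge 2$, the series $\psi_l(w-w')$ is divisible by $t^{k+1}$, so
$Z_\chi/Z_\phi\equiv 1+w-w'\pmod{t^{k+1}}$.  Also
$Z_\phi\equiv\exp(\sum_lp_l/l)=\sum_\bn p^\bn/z_\bn\pmod t$.  Multiplying
out, we find that for all $\bn\ge 0$,
\[
[t^k]\bigl(\chi(\bn)-\phi(\bn)\bigr)
=\sum_{|\bfm|=2k+1}c_\bfm\prod_l\binom{n_l}{m_l}.
\]
Among the $\bfm$ with $c_\bfm\ne 0$, choose one with $m_1$ maximal, and take
$\bn=(r,m_2,m_3,\dots)$.  Any other sequence $\bfm'$ contributing to the sum
would have $m'_l\le m_l$ for all $l\ge 2$, and thus $m'_1>m_1$.  So only one
term survives:
\[
[t^k](\chi-\phi)(r,m_2,m_3,\dots)=c_\bfm\binom{r}{m_1}\qquad(r\ge 0).
\]
If $m_2=m_3=\dots=0$, the left side is zero for every $r$, by
\eqref{eq:betti}.  Otherwise, by Lemma \ref{lem:zero}, it is a polynomial in
$r$ which vanishes at $r=-1$.  Since $\binom{-1}{m_1}=\pm 1$, either case
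gives $c_\bfm=0$, a contradiction.

Hence $w=w'$, and so $\chi(\bn)=\phi(\bn)$ whenever $n_1\ge 0$.  If
$n_1=-1$, then $n_2,n_3,\dots$ are not all zero, as $n\ge 1$, and the
polynomiality in Lemma \ref{lem:zero} extends the equality to this case.
\end{proof}

\begin{rems}
1. Here is the method in a small case.  For $|B|=5$, the space $W(B)$ has
dimension 9; let $c$ be the trace of a transposition on it.  Lemma
\ref{lem:decomp} gives
\[
[t^2]\chi(r,1,0,\dots)
=9\binom r5+c\binom r3+10\binom r6-4\binom r4 ,
\]
where the last two terms come from pairs of blocks of size 3.  The value at
$r=-1$ is a trace on $H^2(M_2,\QQ)=0$.  Thus $-9-c+10-4=0$, and $c=-3$.
This agrees with $\phi(3,1,0,\dots)=(1-t)(1+3t)$.

2. The plethystic formula \cite[Thm.~3.5]{R}, from which the original
argument sets out, is here a consequence of the equality $w=w'$.  Put
$y_l=t^{l/2}\psi_lw$.  M\"obius inversion gives
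$t^{l/2}x_l=\sum_{d\text{ odd}}y_{dl}/d$, so that \eqref{eq:x} becomes
\[
t^{1/2}p_1=\sinh\Bigl(\sum_{d\text{ odd}}\frac{y_d}{d}\Bigr)
\exp\Bigl(-\sum_{d\text{ even}}\frac{y_d}{d}\Bigr).
\]
The right side is the sum $e_1+e_3+e_5+\cdots$ of elementary symmetric
functions, evaluated at the power sums $y_d$.  Thus $t^{1/2}w$ is the
plethystic inverse of this sum, applied to $t^{1/2}p_1$.
\end{rems}

\end{document}
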